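\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\bC}{\mathbb C}
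\newcommand{\bP}{\mathbb P}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\def\p#1{{\bP^{#1}}}

\title[Limits of stable bundles]{Limits of stable bundles\\ on threefolds and fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that each reflexive sheaf on a smooth complex projective variety of dimension at most four is the double dual of a flat limit of stable vector bundles. Hence each admissible Hermitian Yang--Mills connection on such a variety is an Uhlenbeck limit of smooth ones. A single irreducible family of bundles suffices for a whole bounded family of sheaves. In dimension $n\ge5$, we show that the statement for rank two is equivalent to the existence of a stable rank two bundle of odd degree on $\p n$.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a smooth irreducible complex projective variety of dimension $n\ge2$ and let $\cO_X(h)$ be an ample line bundle. The {\sl slope} of a non--zero torsion--free sheaf $\cF$ on $X$ is $\mu(\cF):=c_1(\cF)h^{n-1}/\rk(\cF)$. Such a sheaf is {\sl $\mu$--stable} when all its non--zero subsheaves of smaller rank have smaller slope, and {\sl $\mu$--polystable} when it is a direct sum of $\mu$--stable sheaves of equal slope.

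Fix a K\"ahler form in the class $h$. Each $\mu$--stable vector bundle carries a Hermitian Yang--Mills connection (see \cite{U--Y}). Up to gauge and to subsequences, a sequence of such connections on a fixed Hermitian bundle converges outside a subset of complex codimension at least $2$ (see \cite{Ti}). The limit, called {\sl Uhlenbeck limit}, can be singular: it is one of the {\sl admissible} Hermitian Yang--Mills connections, which correspond to $\mu$--polystable reflexive sheaves (see \cite{B--S}). In \cite{G--S--T--W} the authors used these limits to compactify the moduli space of stable bundles, and they compared them with flat limits of sheaves. Thus the algebraic counterpart of an Uhlenbeck limit is the following.

\begin{definition}
\label{dLimit}
A reflexive sheaf $\cF$ on $X$ is a {\sl limit of bundles} if there are a smooth irreducible curve $T$, a point $0\in T$ and a $T$--flat coherent sheaf $\cG$ on $X\times T$ such that:
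\begin{itemize}
\item $\cG_t$ is a vector bundle for each $t\ne0$;
\item $\cG_0$ is torsion--free and $\cG_0^{\vee\vee}\cong\cF$.
\end{itemize}
If $\cG_t$ is $\mu$--stable for each $t\ne0$, then $\cF$ is a {\sl limit of $\mu$--stable bundles}.
\end{definition}

The compactness theorem leaves open the converse problem.

\begin{question}
\label{qMain}
Which admissible Hermitian Yang--Mills connections are Uhlenbeck limits of smooth ones? Which reflexive sheaves are limits of $\mu$--stable bundles?
\end{question}

Reflexive sheaves are locally free if either their rank is $1$ or $n=2$, so singular limits first appear in rank $2$ on threefolds. Examples are constructed in \cite{Li,C--S}, while obstructions to smoothing a sheaf of rank $2$ with an isolated singular point are found in \cite{Ch}. When the rank is at least $n$, it is elementary that each reflexive sheaf is a limit of bundles (see Remark \ref{rEasy}). In smaller rank we know of no general answer in the literature. The difficulty is that generic choices then produce singular sheaves. On fourfolds, in particular, indecomposable bundles of rank $2$ are notoriously hard to construct, the classical example being the Horrocks--Mumford bundle (see \cite{H--M}).

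In the present paper we answer Question \ref{qMain} in every rank on all threefolds and fourfolds. Our first main result is the following.

\begin{theorem}
\label{tMain}
Let $\cF$ be a reflexive sheaf of rank $r\ge2$ on $X$.

If either $n\le4$ or $r\ge n$, then $\cF$ is a limit of $\mu$--stable bundles with determinant $\det(\cF)$.
\end{theorem}

\begin{corollary}
\label{cHYM}
If either $n\le4$ or $r\ge n$, then each admissible Hermitian Yang--Mills connection of rank $r$ on $X$ is the Uhlenbeck limit of a sequence of smooth irreducible Hermitian Yang--Mills connections on a fixed Hermitian bundle.
\end{corollary}

On a surface, the moduli spaces of stable bundles with fixed rank and determinant become irreducible as $c_2$ grows (see \cite{G--L,OG}). On $\p3$ the number of their components is instead unbounded (see \cite{Ein}). Nevertheless, the following form of irreducibility survives.

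\begin{theorem}
\label{tModuli}
Let $\mathfrak S$ be a bounded family of $\mu$--stable reflexive sheaves on $X$ with the same rank $r\ge2$ and the same determinant. Assume that either $n\le4$ or $r\ge n$.

Then there is an irreducible unirational closed subvariety $\cM$ of a Gieseker--Maruyama moduli space of sheaves on $X$ such that:
\begin{enumerate}
\item the general point of $\cM$ represents a $\mu$--stable vector bundle;
\item each $\cF\in\mathfrak S$ is the double dual of a sheaf represented by a point of $\cM$.
\end{enumerate}
\end{theorem}

E.g. one can take for $\mathfrak S$ all the $\mu$--stable bundles with given rank, determinant and Hilbert polynomial, however many components their moduli space has.

Our last result shows that, in the remaining range, a positive answer for all varieties amounts to the existence of one bundle on $\p n$. In order to state it we need a definition. Notice that $\cO_{\p1}^{\oplus r-1}\oplus\cO_{\p1}(-1)$ has a unique epimorphism onto $\cO_{\p1}(-1)$, up to scalars.

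\begin{definition}
\label{dStar}
Let $\cE$ be a vector bundle of rank $r\ge2$ on $\p m$.

A {\sl star} for $\cE$ consists of $r+1$ lines $\ell_0,\dots,\ell_r$ through a point $p\in\p m$ such that:
\begin{itemize}
\item $\cE\otimes\cO_{\ell_i}\cong\cO_{\p1}^{\oplus r-1}\oplus\cO_{\p1}(-1)$ for each $i$;
\item if $\lambda_i$ is the linear form on the fibre $\cE(p)$ induced by an epimorphism $\cE\to\cO_{\ell_i}(-1)$, then any $r$ among $\lambda_0,\dots,\lambda_r$ are linearly independent.
\end{itemize}
\end{definition}

\begin{theorem}
\label{tCriterion}
If $2\le r\le n$, then the following assertions are equivalent.
\begin{enumerate}
\item Each reflexive sheaf of rank $r$ on each smooth projective variety of dimension $n$ is a limit of $\mu$--stable bundles.
\item The kernel $\cS$ of $(x_0,\dots,x_r)\colon\cO_{\p n}^{\oplus r+1}\to\cO_{\p n}(1)$ is a limit of bundles.
\item Some vector bundle of rank $r$ on $\p n$ has a star.
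\end{enumerate}
If $r\le3$, then they are also equivalent to the following one.
\begin{enumerate}
\item[(4)] There is a $\mu$--stable bundle of rank $r$ on $\p n$ whose degree is prime to $r$.
\end{enumerate}
\end{theorem}

We do not decide whether these assertions hold when $n\ge5$ and $r<n$. Extending Theorem \ref{tMain} to fivefolds would produce an indecomposable bundle of rank $2$ on $\p5$, while Hartshorne's conjecture (see \cite{Ha1}) predicts its failure for $r=2$ and $n\ge7$.

The approximating bundles are twisted pull--backs of a bundle $\cE$ with a star. We let a morphism $X\to\p m$ collapse to the constant map with value $p$, in such a way that the line $\ell_i$ bubbles off along a prescribed divisor $D_i\subseteq X$. In the limit, the trivial bundle $\cE(p)\otimes\cO_X$ undergoes one elementary transformation along each $D_i$, and every reflexive sheaf has this form up to a twist. The effect of rational tails as elementary transformations is familiar from the smoothing of combs (see \cite{G--H--S}).

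Section \ref{sGeneral} collects some standard facts. In Section \ref{sStar} we find bundles with a star. In Section \ref{sLimit} we describe the degeneration (see Construction \ref{conLimit}) and we prove the statements above. Section \ref{sFinal} contains examples and questions.

\section{General facts}
\label{sGeneral}
We work over $\bC$. We refer to \cite{Ha3} for reflexive sheaves. In particular, on a smooth variety they are determined by their restriction to any open subset whose complement has codimension at least $2$.

We will use the following three results. First, $\mu$--stability is open in flat families of torsion--free sheaves (see \cite{Ma}). The second is the theorem of Grauert, M\"ulich and Spindler.

\begin{theorem}
\label{tGM}
A $\mu$--semistable torsion--free sheaf on $\p m$ restricts to a general line as $\bigoplus_{i}\cO_{\p1}(b_i)$, where $0\le b_i-b_{i+1}\le1$.
\end{theorem}
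\begin{proof}
See \cite[Theorem 3.1.2]{H--L}.
\end{proof}

The third is needed only for Corollary \ref{cHYM}. We denote by $\mathrm{gr}$ the graded sheaf of a Jordan--H\"older filtration with respect to the slope.

\begin{theorem}
\label{tGSTW}
Let $\cG$ be a flat family of $\mu$--semistable torsion--free sheaves on $X$ with fixed determinant, parameterized by a smooth pointed curve $(T,0)$. Assume that $\cG_t$ is a $\mu$--stable bundle for $t\ne0$.

Then, as $t\to0$, the Hermitian Yang--Mills connections on $\cG_t$ have as Uhlenbeck limit the admissible connection on $\mathrm{gr}(\cG_0)^{\vee\vee}$.
\end{theorem}
\begin{proof}
This follows from the continuity, proved in \cite{G--S--T--W}, of the comparison map from the compactification by $\mu$--semistable sheaves to the gauge theoretic one.
\end{proof}

The next lemma is a form of the classical presentation of a sheaf by syzygies.

\begin{lemma}
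\label{lSyzygy}
Let $\cF$ be a reflexive sheaf of rank $r\ge2$ on $X$ with determinant $\cL$. Let $a$ be an integer such that $\cF^\vee(ah)$ is globally generated and $\cN:=\cL^{-1}(rah)$ is very ample.

Then there is an exact sequence
\begin{equation}
\label{seqSyzygy}
0\longrightarrow\cF(-ah)\longrightarrow\cO_X^{\oplus r+1}\xrightarrow{(s_0,\dots,s_r)}\cN
\end{equation}
such that the zero loci $D_i$ of the sections $s_i$ are reduced divisors, no two of which have a common component.
\end{lemma}
\begin{proof}
There is an open subset $X'\subseteq X$, with complement of codimension at least $2$, on which $\cF^\vee(ah)$ is locally free and generated by $r+1$ general global sections. By dualizing, $\cF(-ah)$ becomes a subbundle of $\cO_{X'}^{\oplus r+1}$. The quotient is invertible, hence it is the restriction of $\cN$. The quotient map extends to $X$, and the kernel of the extension is reflexive. Thus we obtain Sequence \eqref{seqSyzygy}.

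The sections $s_i$ have no common zeros on $X'$, so the linear system they span has no fixed components. After a general change of basis in $\cO_X^{\oplus r+1}$, the assertion on the divisors $D_i$ follows from the Bertini theorem.
\end{proof}

\begin{remark}
\label{rEasy}
If $r\ge n$, then $r+1$ general sections of $\cN$ have no common zeros. Hence it suffices to move $s_0,\dots,s_r$ in order to exhibit $\cF$ as a limit of bundles. When $r<n$ the sections always have common zeros, and this argument fails.
\end{remark}

\begin{lemma}
\label{lStable}
For each $r\ge2$ and $\cL\in\Pic(X)$ there is a $\mu$--stable reflexive sheaf of rank $r$ with determinant $\cL$.
\end{lemma}
\begin{proof}
For $k\gg0$, the intersection of $n-1$ general divisors in $\vert kh\vert$ is a smooth irreducible curve $C$ of genus at least $2$. Let $\cA$ be a stable bundle of rank $r$ on $C$ with determinant $\cL\otimes\cO_C$. Take $a\gg0$ and set $\cN:=\cL^{-1}(rah)$. As in the previous proof, $\cA(-ah)$ is the kernel of an epimorphism $\cO_C^{\oplus r+1}\to\cN\otimes\cO_C$. By the Serre vanishing theorem this lifts to a morphism $\cO_X^{\oplus r+1}\to\cN$, whose kernel we denote by $\cF(-ah)$.

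The lifted morphism is surjective along $C$, and $C$ meets every divisor, so it is surjective in codimension $1$. Thus $\cF$ is reflexive, $\det(\cF)\cong\cL$ and $\cF\otimes\cO_C\cong\cA$. By openness, $\cF$ is stable on the general complete intersection curve of the same type. A destabilizing subsheaf of $\cF$ would destabilize such a restriction, hence $\cF$ is $\mu$--stable.
\end{proof}

We close the section with a descent lemma (see \cite{Is}), whose short proof we include.

\begin{lemma}
\label{lDescent}
Let $\beta\colon\widetilde Y\to Y$ be the blow up of a smooth variety along a smooth closed subscheme $Z$ of pure codimension $2$. Let $\cH$ be a vector bundle on $\widetilde Y$ which is trivial on $\beta^{-1}(z)$ for each $z\in Z$.

Then $\beta_*\cH$ is a vector bundle and $\beta^*\beta_*\cH\cong\cH$.
\end{lemma}
\begin{proof}
Let $\cI$ be the ideal of the fibre $e:=\beta^{-1}(z)\cong\p1$. We have $\cI/\cI^2\cong\cO_{\p1}^{\oplus\dim(Z)}\oplus\cO_{\p1}(1)$, hence $h^1\big(e,\cH\otimes\cI^k/\cI^{k+1}\big)=0$ for each $k\ge1$. By the theorem on formal functions (see \cite[Theorem III.11.1]{Ha2}), the map $(\beta_*\cH)_z\to H^0\big(e,\cH\otimes\cO_e\big)$ is surjective. Since $\beta$ is proper, liftings of a basis trivialize $\cH$ over the preimage of a neighbourhood of $z$. The statement now follows from $\beta_*\cO_{\widetilde Y}\cong\cO_Y$.
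\end{proof}

\section{Bundles with a star}
\label{sStar}
In this section we find the bundles that will be pulled back to $X$. The basic example is the following.

\begin{lemma}
\label{lOmega}
If $r\ge2$, then $r+1$ general lines through any point $p\in\p r$ form a star for $\Omega_{\p r}(1)$.
\end{lemma}
\begin{proof}
For each line $\ell$ the twisted conormal sequence is
$$
0\longrightarrow\cO_\ell^{\oplus r-1}\longrightarrow\Omega_{\p r}(1)\otimes\cO_\ell\longrightarrow\Omega_\ell(1)\cong\cO_\ell(-1)\longrightarrow0,
$$
and it splits. If $p\in\ell$, then the induced linear form is the evaluation on a tangent vector to $\ell$ at $p$.
\end{proof}

In rank $2$ and $3$, stability is enough.

\begin{proposition}
\label{pStar}
Let $\cE$ be a $\mu$--stable bundle of rank $r\in\{\,2,3\,\}$ on $\p m$.

If $c_1(\cE)=-1$, then $\cE$ has a star.
\end{proposition}
\begin{proof}
The bundle $\cE^\vee$ is $\mu$--stable of degree $1$. By Theorem \ref{tGM}, the lines $\ell$ such that
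\begin{equation}
\label{Generic}
\cE^\vee\otimes\cO_\ell\cong\cO_{\p1}(1)\oplus\cO_{\p1}^{\oplus r-1}
\end{equation}
form a non--empty open subset of the Grassmann variety. Let $\mathbb F$ be the variety of pairs $(p,\ell)$ where $\ell$ is such a line and $p\in\ell$. The subbundle $\cO_{\p1}(1)$ in Isomorphism \eqref{Generic} is unique. Taking its fibre at $p$ we obtain a morphism $\lambda$, over $\p m$, from $\mathbb F$ to the bundle of one--dimensional subspaces of $\cE^\vee$. The subspace $\lambda(p,\ell)\subseteq\cE^\vee(p)$ is spanned by the linear form in Definition \ref{dStar}.

Let $K$ be the function field of $\p m$. The generic fibre $\mathbb F_K$ is a non--empty open subset of $\bP^{m-1}_K$, so its $K$--points are dense. Their images via $\lambda$ span a subspace of $\cE^\vee\otimes K$, which is the generic fibre of a non--zero saturated subsheaf $\cK\subseteq\cE^\vee$. We claim that $\cK=\cE^\vee$.

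The sheaf $\cK$ is reflexive and it is a subbundle outside a subset of codimension at least $2$. If $\ell$ is general, then $\cK\otimes\cO_\ell$ is a subbundle of $\cE^\vee\otimes\cO_\ell$ containing the summand $\cO_{\p1}(1)$, by construction. If $\rk(\cK)=1$, it follows that $\cK\cong\cO_{\p m}(1)$, contradicting the $\mu$--stability of $\cE^\vee$.

The only other case to exclude is $\rk(\cK)=2$ and $r=3$. Then $\mu$--stability gives $c_1(\cK)\le0$, hence
$$
\cK\otimes\cO_\ell\cong\cO_{\p1}(1)\oplus\cO_{\p1}(b),\qquad b\le-1.
$$
By Theorem \ref{tGM}, $\cK$ is not $\mu$--semistable. Thus it has a saturated subsheaf $\cO_{\p m}(k)$ with $2k>1+b$. On a general line we obtain an exact sequence
$$
0\longrightarrow\cO_{\p1}(k)\longrightarrow\cK\otimes\cO_\ell\longrightarrow\cO_{\p1}(1+b-k)\longrightarrow0,
$$
which splits because $k>1+b-k$. We deduce $k=1$, so that $\cO_{\p m}(1)\subseteq\cE^\vee$, again a contradiction. The claim is proved.

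Therefore there are $r$ rational sections of $\mathbb F\to\p m$ whose images via $\lambda$ are linearly independent at a general point $p$. The fibre $\mathbb F_p$ is irreducible, hence so is $\mathbb F_p^{\times r+1}$. On the latter, the linear independence of any given $r$ among $\lambda(p,\ell_0),\dots,\lambda(p,\ell_r)$ is a non--empty open condition. A general point of $\mathbb F_p^{\times r+1}$ is then a star.
\end{proof}

\begin{corollary}
\label{cStar}
If $r\in\{\,2,3\,\}$, then some vector bundle of rank $r$ on $\p4$ has a star.
\end{corollary}
\begin{proof}
The normalized Horrocks--Mumford bundle $\cE_2$ has rank $2$ and it is the cohomology of a monad
$$
0\longrightarrow\cO_{\p4}(-1)^{\oplus5}\longrightarrow\Omega^2_{\p4}(2)^{\oplus2}\longrightarrow\cO_{\p4}^{\oplus5}\longrightarrow0
$$
(see \cite{H--M}). Thus $c_1(\cE_2)=-1$. The first two terms of the monad have no cohomology, hence $h^0\big(\p4,\cE_2\big)=0$ and $h^1\big(\p4,\cE_2\big)=5$. In particular $\cE_2$ is $\mu$--stable and there is a non--split extension
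\begin{equation}
\label{seqExtension}
0\longrightarrow\cE_2\longrightarrow\cE_3\longrightarrow\cO_{\p4}\longrightarrow0.
\end{equation}

The bundle $\cE_3$ has rank $3$ and degree $-1$. A destabilizing subsheaf of rank $1$ would give a non--zero section of $\cE_3$, which does not exist because Sequence \eqref{seqExtension} does not split. One of rank $2$ would give a non--zero morphism $\cE_3\to\cO_{\p4}(-1)$, but
$$
\Hom_{\p4}\big(\cE_3,\cO_{\p4}(-1)\big)\subseteq H^0\big(\p4,\cE_2^\vee(-1)\big)\cong H^0\big(\p4,\cE_2\big)=0.
$$
Thus $\cE_3$ is $\mu$--stable as well, and Proposition \ref{pStar} applies to both bundles.
\end{proof}

\section{Existence of degenerations}
\label{sLimit}
In this section we prove the results stated in the introduction.

Let $\cE$ be a vector bundle of rank $r$ on $\p m$, where $m\ge n$, with a star $\ell_0,\dots,\ell_r$ through $p$. In particular $c_1(\cE)=-1$. Fix $\cL\in\Pic(X)$ and an integer $a$ such that $\cN:=\cL^{-1}(rah)$ is very ample. Let
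$$
V\subseteq H^0\big(X,\cN^{r+1}\big)\otimes\bC^{m+1}
$$
be the open subset of nowhere vanishing elements. It is non--empty because $m\ge n$. Each $\varphi\in V$ defines a morphism $\varphi\colon X\to\p m$ with $\varphi^*\cO_{\p m}(1)\cong\cN^{r+1}$. The bundles
\begin{equation}
\label{PullBack}
\cE_\varphi:=\varphi^*\cE\otimes\cN(ah)
\end{equation}
form a family parameterized by $V$, and $\det(\cE_\varphi)\cong\cN^{-1}(rah)\cong\cL$.

\begin{construction}
\label{conLimit}
Let $\cF$ be a reflexive sheaf of rank $r$ with determinant $\cL$ such that $\cF^\vee(ah)$ is globally generated. Let $V'\subseteq V$ be a non--empty open subset invariant under non--zero scalars, and choose $\psi\in V'$.

Take $s_0,\dots,s_r$ and $D_0,\dots,D_r$ as in Lemma \ref{lSyzygy}, and a section $g\in H^0\big(X,\cN\big)$ not vanishing identically on any component of any $D_i$. Choose $u,v_0,\dots,v_r\in\bC^{m+1}$ such that $p=[u]$ and $\ell_i$ is spanned by $[u]$ and $[v_i]$. For $t\in\bC$ we define
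\begin{equation}
\label{Phi}
\varphi_t:=\Big(\prod_{j=0}^rs_j\Big)u+tg\sum_{i=0}^r\Big(\prod_{j\ne i}s_j\Big)v_i+t^2\psi.
\end{equation}
The element $t^{-2}\varphi_t$ is a polynomial in $t^{-1}$ with constant term $\psi$. Hence $\varphi_t\in V'$ for all but finitely many $t$, and
$$
T:=\{\,0\,\}\cup\{\,t\in\bC\ \vert\ \varphi_t\in V'\,\}
$$
is an open subset of the affine line.

Finally, let $W\subseteq X$ be the union of the intersections $D_i\cap D_j$ for $i\ne j$, of the singular loci of the $D_i$, and of the zero loci of $g$ on the $D_i$. Then $W$ has codimension at least $2$. We set $U:=X\setminus W$.
\end{construction}

The heart of the paper is the computation of the limit of $\cE_{\varphi_t}$.

\begin{proposition}
\label{pLimit}
With the notation of Construction \ref{conLimit}, there is a $T$--flat coherent sheaf $\cG$ on $X\times T$ such that:
\begin{enumerate}
\item $\cG_t\cong\cE_{\varphi_t}$ for each $t\ne0$;
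\item $\cG_0$ is a subsheaf of $\cF$ which coincides with $\cF$ on $U$.
\end{enumerate}
In particular $\cG_0$ is torsion--free and $\cG_0^{\vee\vee}\cong\cF$.
\end{proposition}
\begin{proof}
We first resolve the rational map $U\times T\dashrightarrow\p m$ defined by Equality \eqref{Phi}. Its base locus is the union $Z$ of the subschemes $Z_i:=(D_i\cap U)\times\{\,0\,\}$, which are smooth, pairwise disjoint and of codimension $2$.

Trivialize $\cN$ near a point of $Z_i$. There $g$ and the $s_j$ with $j\ne i$ are units, the ideal of $Z_i$ is $\cI=(s_i,t)$, and
\begin{equation}
\label{Local}
\Big(\prod_{j\ne i}s_j\Big)^{-1}\varphi_t\equiv s_iu+tgv_i\pmod{\cI^2}.
\end{equation}
Since $u$ and $v_i$ are linearly independent, the Nakayama lemma shows that the coordinates of $\varphi_t$ generate $\cI$ near that point. Thus, if $\beta\colon\widetilde Y\to U\times T$ is the blow up along $Z$, we obtain a morphism
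$$
\Phi\colon\widetilde Y\longrightarrow\p m.
$$

Let $B_i:=\beta^{-1}(Z_i)$. By Congruence \eqref{Local}, $\Phi$ maps each fibre of $B_i\to Z_i$ isomorphically onto $\ell_i$. The strict transform $\widetilde U$ of $U\times\{\,0\,\}$ is mapped isomorphically onto $U$ by $\beta$, and this identifies the scheme $\widetilde U\cap B_i$ with $D_i\cap U$. Moreover $\Phi(\widetilde U)=\{\,p\,\}$, thanks to Equality \eqref{Phi}.

We now modify $\Phi^*\cE$ so that it descends to $U\times T$. Let $\cQ_i$ be the pull--back of $\cO_{\ell_i}(-1)$ to $B_i$. The divisors $B_i$ being pairwise disjoint, the epimorphisms $\cE\to\cO_{\ell_i}(-1)$ give an exact sequence
\begin{equation}
\label{seqElementary}
0\longrightarrow\cH\longrightarrow\Phi^*\cE\longrightarrow\bigoplus_{i=0}^r\cQ_i\longrightarrow0.
\end{equation}
Each $\cQ_i$ is a line bundle on a Cartier divisor, so $\cH$ is locally free. The kernel of $\cE\otimes\cO_{\ell_i}\to\cO_{\ell_i}(-1)$ is trivial, hence the restriction of Sequence \eqref{seqElementary} to $B_i$ yields
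$$
0\longrightarrow\cQ_i(-B_i)\longrightarrow\cH\otimes\cO_{B_i}\longrightarrow\cO_{B_i}^{\oplus r-1}\longrightarrow0.
$$
On a fibre of $B_i\to Z_i$ the line bundles $\cQ_i$ and $\cO_{\widetilde Y}(-B_i)$ have degrees $-1$ and $1$. Thus $\cH$ restricts to an extension of trivial bundles on $\p1$, which is trivial. By Lemma \ref{lDescent}, $\beta_*\cH$ is a vector bundle and its restriction to $U\times\{\,0\,\}$ is $\cH\otimes\cO_{\widetilde U}$.

Next we compute this restriction. The Cartier divisor $\widetilde U$ contains no component of any $B_i$, so Sequence \eqref{seqElementary} remains exact on it. As $\Phi$ is constant on $\widetilde U\cong U$, we obtain
$$
0\longrightarrow\cH\otimes\cO_{\widetilde U}\longrightarrow\cE(p)\otimes\cO_U\xrightarrow{(\lambda_0,\dots,\lambda_r)}\bigoplus_{i=0}^r\cO_{D_i\cap U}\longrightarrow0.
$$
By Definition \ref{dStar}, the forms $\lambda_i$ satisfy a unique linear relation up to scalars, and none of its coefficients is zero. After rescaling them we can assume $\sum_i\lambda_i=0$. They then identify $\cE(p)$ with the hyperplane of vectors in $\bC^{r+1}$ whose coordinates add up to zero.

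Therefore a local section of $\cH\otimes\cO_{\widetilde U}$ is a tuple of functions $(f_0,\dots,f_r)$ with $\sum_if_i=0$, such that $f_i$ vanishes on $D_i$. Writing $f_i=b_is_i$, it is the same as a tuple of local sections $b_i$ of $\cN^{-1}$ with $\sum_ib_is_i=0$. By Sequence \eqref{seqSyzygy} we conclude that
\begin{equation}
\label{Central}
\cH\otimes\cO_{\widetilde U}\cong\cF(-ah)\otimes\cN^{-1}\otimes\cO_U.
\end{equation}

It remains to extend across $W$. Equality \eqref{Phi} defines a morphism $X\times(T\setminus\{\,0\,\})\to\p m$, and the pull--back of $\cE$ via this morphism coincides with $\beta_*\cH$ on $U\times(T\setminus\{\,0\,\})$. We glue the two bundles and tensor by $\cN(ah)$. The result is a vector bundle $\cG^\circ$ on the complement of $W\times\{\,0\,\}$ in $X\times T$. Its fibre over $t\ne0$ is $\cE_{\varphi_t}$, and its fibre over $0$ is $\cF\otimes\cO_U$ by Isomorphism \eqref{Central}.

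Let $j$ be the inclusion of that complement and set $\cG:=j_*\cG^\circ$. This sheaf is coherent and reflexive, because $W\times\{\,0\,\}$ has codimension at least $2$. Being torsion--free, it is flat over $T$. Applying $j_*$ to the restriction sequence of $\cG^\circ$ to $t=0$, and using that $\cF$ is reflexive, we obtain the exact sequence
$$
0\longrightarrow\cG\xrightarrow{\ t\ }\cG\longrightarrow\cF.
$$
Hence $\cG_0\subseteq\cF$, with equality on $U$.
\end{proof}

The family \eqref{PullBack} depends on $\cF$ only through $\cL$ and $a$. This gives the following uniform statement.

\begin{corollary}
\label{cUniform}
Let $\cE$ be a vector bundle of rank $r$ with a star on $\p m$, where $m\ge n$. Let $\mathfrak S$ be a bounded family of reflexive sheaves of rank $r$ on $X$ with determinant $\cL$.

If $a\gg0$, then
$$
V^s:=\{\,\varphi\in V\ \vert\ \text{$\cE_\varphi$ is $\mu$--stable}\,\}
$$
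is open and non--empty, and each $\cF\in\mathfrak S$ is a limit of bundles $\cE_\varphi$ with $\varphi\in V^s$.
\end{corollary}
\begin{proof}
Thanks to Lemma \ref{lStable}, we can enlarge $\mathfrak S$ so that it contains a $\mu$--stable sheaf $\cF_1$. The duals of the members of a bounded family form a bounded family. Hence, for $a\gg0$, the line bundle $\cN$ is very ample and $\cF^\vee(ah)$ is globally generated for all $\cF\in\mathfrak S$.

The subset $V^s$ is open and invariant under non--zero scalars. Apply Proposition \ref{pLimit} to $\cF_1$ with $V':=V$. The sheaf $\cG_0$ is $\mu$--stable because its double dual is, so $\cG_t$ is $\mu$--stable for general $t$. Thus $V^s\ne\emptyset$. We can then apply Proposition \ref{pLimit} to each $\cF\in\mathfrak S$ with $V':=V^s$.
\end{proof}

\medbreak
\noindent{\it Proof of Theorem \ref{tMain}.}
By Corollary \ref{cUniform} with $\mathfrak S:=\{\,\cF\,\}$, it suffices to find a bundle of rank $r$ with a star on some $\p m$ with $m\ge n$. If $r\ge n$, we take $m:=r$ and use Lemma \ref{lOmega}. Otherwise $2\le r<n\le4$, so we take $m:=4$ and use Corollary \ref{cStar}.
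\qed
\medbreak

\noindent{\it Proof of Corollary \ref{cHYM}.}
If $r=1$, the connection is already smooth. If $r\ge2$, let $\cF$ be the corresponding $\mu$--polystable reflexive sheaf and let $\cG$ be the family given by Theorem \ref{tMain}. Since $\cG_0$ and $\cF$ agree in codimension $1$, the sheaf $\cG_0$ is $\mu$--semistable and $\mathrm{gr}(\cG_0)^{\vee\vee}\cong\cF$. The statement follows from Theorem \ref{tGSTW}.
\qed
\medbreak

\noindent{\it Proof of Theorem \ref{tModuli}.}
Take $\cE$ as in the proof of Theorem \ref{tMain} and $V^s$ as in Corollary \ref{cUniform}. The bundles $\cE_\varphi$ define a morphism from $V^s$ to a Gieseker--Maruyama moduli space. Let $\cM$ be the closure of its image. As $V^s$ is open in an affine space, $\cM$ is irreducible and unirational, and assertion (1) holds.

If $\cF\in\mathfrak S$, then all the fibres of the family $\cG$ given by Corollary \ref{cUniform} are $\mu$--stable. Thus $\cG$ defines a morphism from $T$ to the same moduli space. It maps $T\setminus\{\,0\,\}$, hence also $0$, into $\cM$. This proves assertion (2).
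\qed
\medbreak

\noindent{\it Proof of Theorem \ref{tCriterion}.}
Assertion (3) implies (1) by Corollary \ref{cUniform}, and (1) implies (2) because $\cS$ is reflexive of rank $r$.

Assume (2), and let $\cG$ be as in Definition \ref{dLimit}. Let $\rho\colon\p n\dashrightarrow\p r$ be the projection given by $x_0,\dots,x_r$. There is a closed subset $W\subseteq\p n$ of codimension at least $2$, containing the centre of $\rho$, outside of which $\cG_0\cong\cS\cong\rho^*(\Omega_{\p r}(1))$. By flatness, $\cG$ is locally free on $(\p n\setminus W)\times T$.

Let $\ell_0,\dots,\ell_r$ be general lines through a point $p\notin W$. They do not meet $W$, and $\rho$ maps them isomorphically onto general lines through $\rho(p)$. By Lemma \ref{lOmega} they satisfy both conditions of Definition \ref{dStar} for $\cG_0$. Since $h^1\big(\ell_i,\cG_0^\vee\otimes\cO_{\ell_i}(-1)\big)=0$, the epimorphism $\cG_0\to\cO_{\ell_i}(-1)$ extends to a family of epimorphisms $\cG_t\to\cO_{\ell_i}(-1)$ for $t$ near $0$. The triviality of their kernels on $\ell_i$ and the linear independence of the induced forms at $p$ are open conditions on $t$. Thus the same lines form a star for the general $\cG_t$, which proves (3).

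Finally, let $r\le3$. The sheaf $\cS$ has degree $-1$. It is $\mu$--stable, because its restriction to a general linear subspace of dimension $r$ is the $\mu$--stable bundle $\Omega_{\p r}(1)$. Hence (2) implies (4), by the openness of $\mu$--stability. Conversely, a bundle as in (4) has degree congruent to $\pm1$ modulo $r$. After possibly dualizing and twisting we can assume that its degree is $-1$. Then Proposition \ref{pStar} gives (3).
\qed
\medbreak

\section{Some remarks and questions}
\label{sFinal}
In Definition \ref{dLimit} the quotient $\cF/\cG_0$ is allowed to have support of codimension $2$, which corresponds to the bubbling of the connections. This cannot be avoided in general.

\begin{remark}
\label{rParity}
Let $n=3$ and $r=2$. The sheaf $\cS$ of Theorem \ref{tCriterion} has $c_1=-1$ and $c_2=1$. If $\cS/\cG_0$ had finite length, then the bundles $\cG_t$ would have the same $c_1$ and $c_2$. This is impossible, because $c_1c_2$ is even for each bundle of rank $2$ on $\p3$ (see \cite{O--S--S}).
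\end{remark}

Construction \ref{conLimit} is explicit, as the simplest case on a fourfold shows.

\begin{remark}
\label{rExample}
Let $n=4$ and $r=2$, so that $\cS$ is singular along a line of $\p4$. We can take $a=0$, $\cN=\cO_{\p4}(1)$, $s_i=x_i$ and $g=x_3$. Then
$$
\varphi_t=x_0x_1x_2\,u+tx_3\,(x_1x_2\,v_0+x_0x_2\,v_1+x_0x_1\,v_2)+t^2\psi
$$
is an endomorphism of $\p4$ given by cubics when $t$ is general. If $\cE_2$ is the normalized Horrocks--Mumford bundle, which has $c_2=4$, then $\cS$ is a limit of the bundles $(\varphi_t^*\cE_2)(1)$. They have $c_1=-1$ and $c_2=34$, hence the surface cycle of $\cS/\cG_0$ has degree $33$. It is supported on the planes $x_i=x_j=0$ with $0\le i<j\le3$.
\end{remark}

Indecomposable bundles of rank $n-1$ exist on $\p n$ for each $n\ge3$ (see \cite{O--S--S}). Thus the most accessible case left open by Theorem \ref{tCriterion} seems to be the following.

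\begin{question}
Is there a vector bundle of rank $n-1$ with a star on $\p n$ for each $n\ge5$?
\end{question}

Finally, our method makes no attempt to minimize the bubbling.

\begin{question}
Let $\cF$ be a $\mu$--stable reflexive sheaf on a threefold or a fourfold. What is the least value of $(c_2(\cG_t)-c_2(\cF))h^{n-2}$, as $\cG$ runs over the families in Definition \ref{dLimit}?
\end{question}

\end{document}
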